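# Deciding unlinkability for an unbounded number of sessions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Unlinkability requires that an attacker cannot tell whether two sessions of a protocol were run by the same user. It is expressed as a trace equivalence between replicated, non-determinate processes, and existing methods either bound the number of sessions or check sufficient conditions. We prove that it is decidable, and coNP-complete, with no bound on sessions, identities, nonces or message size. The result holds for all type-compliant protocols whose branching is visible and whose secrets are not shared between identities. It needs no acyclicity assumption, and secrecy is undecidable for the same class. The proof rests on a cutoff: if there is an attack, there is one with a single identity and polynomially many sessions. It follows that trace equivalence with any single-use specification is decidable too. Finally, we show that removing any one of the three hypotheses makes unlinkability undecidable.

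## 1. Introduction

Electronic passports and RFID tags authenticate themselves many times with the same long-term keys, to whoever asks. Their owners expect that these sessions cannot be related to each other. This property, called *unlinkability*, is fragile. The French passport, for instance, could be traced by replaying an old message and looking at the error it returned [1, 10].

In symbolic models, unlinkability compares two systems [1, 19]. In the real one, each identity runs any number of sessions. In the ideal one, each identity plays each role at most once. The two should be trace equivalent. Deciding this raises two difficulties. The number of sessions is unbounded, which already makes secrecy undecidable [16]. Moreover, both systems are non-determinate, because the attacker does not see which identity runs a session.

**Related work.** For a bounded number of sessions, trace equivalence is decidable [8]. Baelde, Delaune and Hirschi [3] made its verification much faster by partial order reduction. Their technique applies to determinate processes, and they single out two further challenges: the non-determinate processes that arise in unlinkability, and the symmetries between multiple sessions. Later work addressed both for bounded scenarios [4, 7], but a bounded analysis does not say when enough sessions have been explored.

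For unbounded sessions with nonces, the known decidable classes for trace equivalence consist of determinate, type-compliant protocols with an acyclic dependency graph [12, 14, 15]. The ideal system above is outside these classes. Unlinkability is therefore established through sufficient conditions [5, 19], whose verification may fail or diverge.

**Contributions.** We give what is, to our knowledge, the first decision procedure for this equivalence with unboundedly many sessions. Protocols may have any number of roles, else branches, and user-defined primitives given by subterm destructor rules. As in [3], each session has its own channel. We make three hypotheses:

1. no private name is shared between different identities;
2. the attacker sees which branch of a conditional is taken;
3. the protocol is type-compliant, that is, ciphertexts that can be confused have the same shape.

They hold, for example, for the Basic Access Control (BAC) protocol of passports, with one error message or several. The attacker is untyped and may send arbitrary messages.

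**Main result.** *Under these hypotheses, a protocol is unlinkable if and only if it has no attack involving one identity and at most $4mLD$ sessions. Here $m$ is the number of roles, $L$ bounds the size of input patterns and rules, and $D$ bounds the size of types. Unlinkability is coNP-complete. Secrecy is undecidable for the same protocols, and unlinkability becomes undecidable if any one hypothesis is removed.*

It may be surprising that the equivalence property is the decidable one. The reason is that a long computation needs many sessions of one identity to cooperate, and the attacker notices the cooperation long before the computation ends. Up to the first violation of unlinkability, an execution splits into small independent groups of sessions. We show that one more observation can tie together only boundedly many groups, and that the attacker can play all the other groups himself.

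**Outline.** Section 2 presents the model. Section 3 reduces the problem to one identity, and Section 4 bounds the number of sessions. Section 5 gives the decision procedure and extends it to other equivalences. Section 6 contains the undecidability results. We discuss related work in Section 7 and conclude in Section 8. Figure 1 summarises the reductions.

| Identities | Sessions | Attacker's computation | Justification |
|---|---|---|---|
| unbounded | unbounded | unbounded | Definition 2.3 |
| one | unbounded | unbounded | Proposition 3.4 |
| one | at most $4mLD$ | unbounded | Theorem 4.7 |
| one | at most $4mLD$ | polynomial | Lemma 5.3 |

*Figure 1. Where an attack can be found, if there is one.*

## 2. Model for security protocols

### 2.1. Syntax

We fix a finite signature made of *constructors*, of positive arity, and *destructors*. We also fix infinite sets of public names, private names, variables and handles. Public names serve as constants and as nonces of the attacker. A *message* is a term built from names using constructors. The size $|t|$ of a term is the number of its positions.

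Each destructor $g$ has exactly one rule $g(l_1,\dots,l_n)\to r$. The $l_i$ are built from variables using constructors, and $r$ is a subterm of some $l_i$. We assume that $\mathsf{eq}(x,x)\to x$ is one of the rules. Ground terms are evaluated bottom-up, and evaluation fails when the arguments of a destructor do not match its rule. Since rules contain no names, we have:

> **(E)** If $t$ evaluates to $u$ and $\rho$ substitutes messages for names, then $t\rho$ evaluates to $u\rho$.

Pairs with projections $\mathsf{fst}$ and $\mathsf{snd}$, symmetric and asymmetric encryption, signatures, hashes and MACs all have this form. In examples we write "$t$ when $u$" for $\mathsf{snd}(\langle u,t\rangle)$, which evaluates as $t$ provided that $u$ evaluates. Any conjunction of tests can be attached to a term in this way.

**Definition 2.1 (protocol).** *Roles* are given by the grammar
$$R ::= 0 \;\mid\; \mathsf{in}(x).R \;\mid\; \mathsf{out}(t_1).R_1 \ \mathsf{else}\ \cdots\ \mathsf{else}\ \mathsf{out}(t_j).R_j .$$
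A *protocol* $\Pi$ consists of a finite set of private *identity names* and of $m$ roles, each with its own finite set of private *session names*. The terms of a role may use all function symbols, public names, identity names, the session names of that role, and variables bound by earlier inputs.

An output selects the first term $t_i$ that evaluates, and blocks if there is none. We view a role as a finite tree whose edges are inputs and outputs.

**Example 2.2.** The following protocol isolates the flaw of the French passport. It has one identity name $k$ and uses the rule $\mathsf{dec}(\mathsf{enc}(x,y),y)\to x$.
$$
\begin{array}{lll}
\mathit{Reader} &=& \mathsf{in}(y).\,\mathsf{out}(\mathsf{enc}(\langle y,n_R\rangle,k))\\[2pt]
\mathit{Tag} &=& \mathsf{out}(n_T).\,\mathsf{in}(x).\,\big(\mathsf{out}(\mathit{ok}\text{ when }\mathsf{eq}(\mathsf{fst}(\mathsf{dec}(x,k)),n_T))\\
&&\quad\mathsf{else}\ \mathsf{out}(\mathit{badnonce}\text{ when }\mathsf{dec}(x,k))\ \ \mathsf{else}\ \mathsf{out}(\mathit{badkey})\big)
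\end{array}
$$

### 2.2. Semantics

A *session* is a role together with an index. A *frame* maps handles to messages. A *recipe* is a term over handles and public names, and it is *valid* in a frame if it evaluates there. A *trace* over a finite set $S$ of sessions is a sequence of actions $\mathsf{in}(s,M)$ and $\mathsf{out}(s,i,w)$, where $s\in S$, $M$ is a recipe and $w$ is a fresh handle.

Which sessions share an identity is described by a partition $\pi$ of $S$. A session $s$ in class $C$ runs its role with a copy $k^C$ of each identity name $k$ and a copy $n^s$ of each session name $n$. Starting from the empty frame, actions are executed as follows.

- $\mathsf{in}(s,M)$ is enabled if $s$ is at an input and $M$ is valid. The input variable is bound to the value of $M$.
- $\mathsf{out}(s,i,w)$ is enabled if $s$ is at an output and $t_i$ is the first of its terms that evaluates. The value is added to the frame under $w$, and $s$ continues as $R_i$. We call $t_i$ *selected* and $t_1,\dots,t_{i-1}$ *rejected*.

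Once $\pi$ is fixed, a trace has at most one run. If it has one, it is *executable under $\pi$*, and $V_\pi(\mathsf{tr})$ denotes the set of recipes valid in the final frame. Because $\mathsf{eq}$ is a destructor, two frames are statically equivalent exactly when they have the same valid recipes.

Hypotheses 1 and 2 are built into this model. There are no global private names, and the index $i$ is part of the action. The index tells the attacker nothing new if there is a single alternative, or if the alternatives are recognisable, as error messages are. It does exclude decoy messages that imitate a successful reply.

### 2.3. Unlinkability

A partition is *ideal* if no class contains two sessions of the same role. Let $\mathsf{tr}$ be executable under $\pi$. A partition $\pi'$ *explains* $(\mathsf{tr},\pi)$ if $\mathsf{tr}$ is executable under $\pi'$ and $V_{\pi'}(\mathsf{tr})=V_\pi(\mathsf{tr})$.

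**Definition 2.3 (unlinkability).** $\Pi$ is *unlinkable* if, whenever a trace $\mathsf{tr}$ is executable under a partition $\pi$, some ideal partition explains $(\mathsf{tr},\pi)$.

In process notation, this is the trace equivalence $\mathrm{Real}(\Pi)\approx\mathrm{Ideal}(\Pi)$, where
$$\mathrm{Real}(\Pi)=\;!\,\nu\vec k.(!R_1\mid\dots\mid\, !R_m),\qquad \mathrm{Ideal}(\Pi)=\;!\,\nu\vec k.(R_1\mid\dots\mid R_m),$$
and each copy of a role creates its session names and announces a fresh channel. The runs of the first system are those under all partitions, and the runs of the second are those under ideal partitions.

We write $\top$ for the partition with a single class. We say that $\Pi$ is *$n$-unlinkable* if Definition 2.3 holds for $\pi=\top$ and all sets of at most $n$ sessions.

**Example 2.4.** Continuing Example 2.2, take tag sessions $T,T'$, a reader session $R$, and the trace
$$
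\begin{array}{l}
\mathsf{out}(T,1,w_1)\cdot\mathsf{in}(R,w_1)\cdot\mathsf{out}(R,1,w_2)\cdot\mathsf{in}(T,w_2)\cdot\mathsf{out}(T,1,w_3)\cdot{}\\
\mathsf{out}(T',1,w_4)\cdot\mathsf{in}(T',w_2)\cdot\mathsf{out}(T',2,w_5).
\end{array}
$$
Both tags must have the key of $R$, so the trace is executable only under $\top$. The protocol is not 3-unlinkable.

## 3. Reduction based on splitting identities

The results of this section hold for all protocols. They describe what happens to a run when classes are merged or split.

### 3.1. Merging classes

We write $\pi\le\pi'$ when $\pi$ is finer than $\pi'$. For a term $u$ over the names of $\pi$, its *image* $[u]_{\pi'}$ is obtained by replacing each $k^C$ with $k^{C'}$, where $C'$ is the class of $\pi'$ containing $C$. If $G$ is a union of classes of $\pi$, then $\pi_G$ denotes the result of merging them, with $\pi_\emptyset=\pi$.

**Lemma 3.1.** *Let $\mathsf{tr}$ be executable under both $\pi$ and $\top$, and let $\pi\le\pi'$. Then $\mathsf{tr}$ is executable under $\pi'$, its messages there are the images of those under $\pi$, and $V_\pi(\mathsf{tr})\subseteq V_{\pi'}(\mathsf{tr})\subseteq V_\top(\mathsf{tr})$.*

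*Proof.* We argue by induction on $\mathsf{tr}$, for all $\pi'$ at once. By (E), a recipe or selected term that evaluates under $\pi$ evaluates to the image of its value under $\pi'$. A rejected term cannot evaluate under $\pi'$, since by (E) it would then evaluate under $\top$. The inclusions also follow from (E). ∎

Two messages $u,u'$ with $[u]_\top=[u']_\top$ differ only at positions where they carry two copies $k^C\neq k^{C'}$ of an identity name. We call these positions *conflicts*, and we write $\Delta(u,u')$ for their set. We have $[u]_{\pi'}=[u']_{\pi'}$ exactly when $\pi'$ merges the two classes of every conflict. Matching problems reduce to such equalities.

**Lemma 3.2.** *Let $\vec v$ be messages and $\vec l$ constructor terms with variables, all over the names of $\pi$. Assume that $[\vec v]_\top$ is an instance of $[\vec l]_\top$. Then there are at most $|\vec l|$ pairs $(u,u')$ such that:*

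- *each pair consists of two subterms of $\vec v$ or of two names, and satisfies $[u]_\top=[u']_\top$;*
- *for $\pi'\ge\pi$, $[\vec v]_{\pi'}$ is an instance of $[\vec l]_{\pi'}$ if and only if $[u]_{\pi'}=[u']_{\pi'}$ for all pairs.*

*Proof.* Images change only names, so $\vec v$ already has the constructors required by $\vec l$. For each leaf of $\vec l$, take the subterm of $\vec v$ at that position. If the leaf is a name, pair the subterm with that name. If it is a variable, pair it with the subterm of $\vec v$ at the leftmost occurrence of that variable. ∎

### 3.2. Replacing a class

Since classes share no secret, the attacker can play all but one of them himself. The next lemma is a form of the usual congruence property of trace equivalence.

**Lemma 3.3.** *Let $\mathsf{tr}$ be executable under $\pi$, and let $G$ be a class of $\pi$. There is a trace $\mathsf{tr}_G$ over $G$, executable under $\top$, with the following property. If a partition $\mu$ of $G$ explains $(\mathsf{tr}_G,\top)$, then the partition $\pi[\mu]$, obtained by replacing $G$ with the classes of $\mu$, explains $(\mathsf{tr},\pi)$.*

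*Proof.* Let $\rho$ rename the private names of the sessions outside $G$, injectively, to new public names. These occur neither in $\mathsf{tr}$ nor in the protocol. Going through $\mathsf{tr}$, we associate a recipe $\hat w$ with each handle $w$. We write $\hat M$ for the recipe $M$ in which each $w$ is replaced by $\hat w$.

- If $w$ is output by a session of $G$, then $\hat w=w$.
- Otherwise $\hat w$ is the *translation* of the selected term. Its private names are renamed by $\rho$, and each variable is replaced by $\hat M$, where $M$ is the recipe of the corresponding input.

The trace $\mathsf{tr}_G$ consists of the actions of $G$, with each input recipe $M$ replaced by $\hat M$. Let $A$ be the set of translated input recipes and selected terms of the sessions outside $G$. Let $B$ be the set of their translated rejected terms.

For every partition $\mu$ of $G$, the following hold.

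1. $\mathsf{tr}$ is executable under $\pi[\mu]$ if and only if $\mathsf{tr}_G$ is executable under $\mu$, $A\subseteq V_\mu(\mathsf{tr}_G)$ and $B\cap V_\mu(\mathsf{tr}_G)=\emptyset$.
2. In that case, a recipe $M$ without the new names is valid after $\mathsf{tr}$ if and only if $\hat M$ is valid after $\mathsf{tr}_G$, and their values correspond through $\rho$.

Both follow by induction on $\mathsf{tr}$. The sessions of $G$ receive the same messages in the two runs up to $\rho$. A translated term performs exactly the computation of the session it comes from, and an injective renaming does not affect evaluation.

Taking $\mu=\top$ shows that $\mathsf{tr}_G$ is executable under $\top$ and that the conditions on $A$ and $B$ hold there. If $\mu$ explains $(\mathsf{tr}_G,\top)$, they also hold for $\mu$. Hence $\mathsf{tr}$ is executable under $\pi[\mu]$, and $V_{\pi[\mu]}(\mathsf{tr})$ agrees with $V_\pi(\mathsf{tr})$ on recipes without the new names. Any other recipe can be brought to this form by permuting public names unused in $\mathsf{tr}$ and the protocol, which does not affect validity. ∎

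**Proposition 3.4.** *A protocol is unlinkable if and only if it is $n$-unlinkable for all $n$.*

*Proof.* One direction is immediate. For the other, apply Lemma 3.3 to each class of $\pi$ in turn, with $\mu$ ideal. ∎

## 4. Bounding sessions using types

We now show that each new observation of the attacker depends on merging only a few classes.

### 4.1. Type compliance

Consider a node of a role, with input variables $\vec x$ and output terms $\vec t$ on the path leading to it. Process the destructors of $\vec t$ from the inside out, unifying their arguments with fresh copies of the left-hand sides of the rules and treating names as constants. If unification fails, the node is unreachable. Otherwise we obtain constructor terms $\vec q$ and $\vec p$, the *input and output patterns* of the node. They have the following property:

> The terms $\vec t$ all evaluate on inputs $\vec v$ if and only if $\vec v=\vec q\sigma$ for some $\sigma$, and their values are then $\vec p\sigma$.

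Each variable of an output pattern occurs in the pattern of an earlier input. To see this, instantiate the variables with fresh names and recall that evaluation creates no name. We use distinct variables for distinct nodes.

A constructor $f$ is *transparent* if there are rules $g_i(f(x_1,\dots,x_n))\to x_i$ for all $i$, as for pairs. Otherwise it is *opaque*. A *type* is a term built from base types using constructors. A *typing* $\delta$ assigns a type to each name and variable of the patterns. It is extended by $\delta(f(p_1,\dots,p_n))=f(\delta(p_1),\dots,\delta(p_n))$. The next definition is the condition of Chrétien, Cortier and Delaune [11], adapted to our syntax.

**Definition 4.1 (compliance).** $\Pi$ *complies* with $\delta$ if any two subterms of patterns that have the same opaque head, and that unify after their variables are renamed apart, have the same type.

Whether such a typing exists is itself a unification problem, whose unknowns are the types of names and variables. We let $D\ge1$ bound the size of the types of patterns. We let $L$ bound the total size of the input patterns of any node, and of the arguments of any rule.

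**Example 4.2.** In Example 2.2, the opaque subterms of patterns are $\mathsf{enc}(\langle y,n_R\rangle,k)$, $\mathsf{enc}(\langle n_T,z\rangle,k)$ and $\mathsf{enc}(z',k)$. We give $z'$ the type $\langle\bullet,\bullet\rangle$, and everything else a base type $\bullet$. The full BAC protocol is compliant too: each ciphertext encrypts a triple of nonces, and each MAC is applied to such a ciphertext.

### 4.2. Counting conflicts

In this subsection, $\Pi$ complies with $\delta$, and we fix a trace executable under both $\pi$ and $\top$. We study its run under $\pi$.

The *patterns of a session* $s$ are those of the last node it reaches. We let $\sigma_s$ instantiate their variables and names so as to give the messages that $s$ received and sent. A message is *known* if it is the value of a recipe. Unless a point of the run is specified, this refers to the final frame. A message $v$ is *emitted with type $\tau$* if $v=p\sigma_s$ and $\delta(p)=\tau$ for a non-variable subterm $p$ of an output pattern of some session $s$.

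We use compliance in the following form.

> **(C)** If subterms $p,p'$ of patterns of $s,s'$ have the same opaque head and $[p\sigma_s]_\top=[p'\sigma_{s'}]_\top$, then $\delta(p)=\delta(p')$.

Indeed, erasing the superscripts of names gives a common instance of $p$ and $p'$.

**Lemma 4.3.** *Let $v$ be a subterm of a message known at some point of the run. Then, at that point, either $v$ and all its immediate subterms are known, or $v$ has already been emitted.*

*Proof.* We argue by induction on the run and then on the recipe. The claim is clear for a public name. Applying a constructor adds one subterm, which is of the first kind. Applying a destructor adds none. A handle holds a message $p\sigma_s$ for an output pattern $p$. Each of its subterms is either emitted or a subterm of $x\sigma_s$ for a variable $x$ of $p$. In the second case it is a subterm of an earlier input, which was known. ∎

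We say that $v$ *fits* $\tau$ if $v$ is known or is emitted with type $\tau$. Known messages thus fit every type. This is why the attacker need not respect types.

**Lemma 4.4.** *If $p$ is a subterm of a pattern of $s$, then $p\sigma_s$ fits $\delta(p)$.*

*Proof.* Say that $v$ fits $\tau$ *at time $j$* if it is known at the end of the run, or is emitted with type $\tau$ by one of the first $j$ actions. We show by induction on $j$ that the claim holds at time $j$ for the pattern of the $j$-th action.

Suppose that this action is an output. For non-variable subterms the claim holds by definition, and variables occur in earlier inputs.

Suppose that it is an input. We descend through its pattern, starting from the root, whose instance is known. Let $q=f(q_1,\dots,q_n)$ be a subterm whose instance $v=f(v_1,\dots,v_n)$ fits $\delta(q)$ at time $j$. If all $v_i$ are known, they fit every type. Otherwise, $v$ was emitted earlier with type $\delta(q)$:

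- if $v$ is not known, this is the definition of fitting;
- if $v$ is known, then $f$ is opaque, $v$ was emitted earlier by Lemma 4.3, and (C) gives its type.

So $v=f(p_1,\dots,p_n)\sigma_{s'}$ for a subterm of an earlier output pattern with $\delta(p_i)=\delta(q_i)$. By the induction hypothesis, each $v_i=p_i\sigma_{s'}$ fits $\delta(q_i)$. ∎

The next lemma is the core of the proof. The messages it compares may be arbitrarily large and may contain material from arbitrarily many sessions.

**Lemma 4.5.** *Let $u,u'$ be subterms of known messages with $[u]_\top=[u']_\top$. Assume that known messages of size less than $|u|$ are equal whenever they have the same image under $\top$. Then $|\Delta(u,u')|\le 2D$.*

*Proof.* Say that $f(v_1,\dots,v_n)$ *unfolds along* $f(\tau_1,\dots,\tau_n)$ if each $v_i$ fits $\tau_i$. By Lemma 4.4, a compound message emitted with type $\tau$ unfolds along $\tau$. A compound message whose immediate subterms are known unfolds along every type with the same head.

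We claim that if $v,v'$ occur at the same position of $u,u'$ and unfold along $\tau,\tau'$, then
$$\Delta(v,v')\subseteq \mathrm{Pos}(\tau)\cup\mathrm{Pos}(\tau').$$
We argue by induction on $v$. It suffices to show that $\Delta(v_i,v_i')\subseteq\mathrm{Pos}(\tau_i)\cup\mathrm{Pos}(\tau_i')$ for each $i$.

This is clear if $v_i$ and $v_i'$ are names. If both are known, they are equal by assumption. In the remaining case they are compound and, by symmetry, $v_i$ is not known. It is then emitted with type $\tau_i$, so it unfolds along $\tau_i$. There are three possibilities for $v_i'$.

- It is not known. Then it unfolds along $\tau_i'$ for the same reason.
- It is known, and so are its immediate subterms. Then it unfolds along $\tau_i$.
- It is known, but one of its immediate subterms is not. Then its head is opaque, and it is emitted by Lemma 4.3. By (C) it is emitted with type $\tau_i$, so it unfolds along $\tau_i$.

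In each case the induction hypothesis applies, which proves the claim.

If $u$ and $u'$ are names, there is at most one conflict. If all their immediate subterms are known, then $u=u'$. Otherwise, by Lemma 4.3, one of them is emitted with some type $\tau$, and hence unfolds along $\tau$. The other is either emitted with some type $\tau'$ and unfolds along it, or has known immediate subterms and unfolds along $\tau$. These types have size at most $D$, and the claim gives the bound. ∎

### 4.3. Soundness and completeness

We can now bound the merging needed to account for one more test or one more action.

**Proposition 4.6.** *Let $\Pi$ be compliant, and let $\mathsf{tr}$ be executable under both $\pi$ and $\top$.*

1. *If $V_\pi(\mathsf{tr})\ne V_\top(\mathsf{tr})$, then $V_\pi(\mathsf{tr})\subsetneq V_{\pi_G}(\mathsf{tr})$ for some union $G$ of at most $4LD$ classes.*
2. *If $V_\pi(\mathsf{tr})=V_\top(\mathsf{tr})$ and $\mathsf{tr}\cdot a$ is executable under $\top$, then $\mathsf{tr}\cdot a$ is executable under $\pi_G$ for some union $G$ of at most $4LD$ classes.*

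*Proof.* (1) By Lemma 3.1, it suffices to make one more recipe valid.

Suppose first that two distinct known messages have the same image under $\top$. Choose such $u,u'$ of least size, with recipes $M,M'$. By Lemma 4.5 they have at most $2D$ conflicts, which involve at most $4D$ classes. Merging these classes makes $\mathsf{eq}(M,M')$ valid.

Otherwise, the assumption of Lemma 4.5 holds at every size. Take a smallest recipe in $V_\top(\mathsf{tr})\setminus V_\pi(\mathsf{tr})$. Its arguments are valid under $\pi$, so it applies a destructor to known messages $\vec v$, and $[\vec v]_\top$ matches the rule. Lemma 3.2 gives at most $L$ pairs, each with at most $2D$ conflicts. Merging the at most $4LD$ classes involved makes the recipe valid.

(2) If $a$ is an input, it is already enabled under $\pi$. So let $a=\mathsf{out}(s,i,w)$. Since the same equality tests succeed under $\pi$ and $\top$, the assumption of Lemma 4.5 holds at every size.

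Let $\vec v$ be the messages received by $s$ under $\pi$. Let $\vec q$ be the input patterns of the node reached by $a$, written with the names of $s$ under $\pi$. Then $[\vec v]_\top$ is an instance of $[\vec q]_\top$. As before, Lemmas 3.2 and 4.5 give a union $G$ of at most $4LD$ classes such that $[\vec v]_{\pi_G}$ is an instance of $[\vec q]_{\pi_G}$.

By Lemma 3.1, $\mathsf{tr}$ is executable under $\pi_G$, and $s$ has received $[\vec v]_{\pi_G}$ there. Hence $t_i$ evaluates. The earlier alternatives fail by (E), because they fail under $\top$. ∎

**Theorem 4.7 (cutoff).** *Let $\Pi$ be a compliant protocol with $m$ roles, and let $N=4mLD$. Then $\Pi$ is unlinkable if and only if it is $N$-unlinkable.*

*Proof.* Assume that $\Pi$ is $N$-unlinkable. We will use the following consequence.

> **(R)** Let $\pi$ be ideal and $G$ a union of at most $4LD$ of its classes. If $\mathsf{tr}$ is executable under $\pi_G$, then some ideal partition explains $(\mathsf{tr},\pi_G)$.

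Indeed, $G$ contains at most $N$ sessions, so Lemma 3.3 splits it into ideal classes. The other classes of $\pi_G$ are already ideal.

By Proposition 3.4, it suffices to fix a finite set of sessions and to find an ideal explanation of $(\mathsf{tr},\top)$ for each $\mathsf{tr}$ executable under $\top$. We proceed by induction on $\mathsf{tr}$. The partition into singletons explains the empty trace.

Let $\mathsf{tr}=\mathsf{tr}_0\cdot a$, and let $\pi_0$ be an ideal explanation of $(\mathsf{tr}_0,\top)$. By Proposition 4.6(2) applied to $\pi_0$, and then (R), the trace $\mathsf{tr}$ is executable under some ideal partition. Among the finitely many such partitions, choose $\pi$ with $V_\pi(\mathsf{tr})$ maximal for inclusion.

Suppose that $V_\pi(\mathsf{tr})\neq V_\top(\mathsf{tr})$. Proposition 4.6(1) gives $G$ with $V_\pi(\mathsf{tr})\subsetneq V_{\pi_G}(\mathsf{tr})$. By (R), some ideal partition executes $\mathsf{tr}$ with this larger set of valid recipes. This contradicts maximality, so $\pi$ explains $(\mathsf{tr},\top)$. ∎

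## 5. Deciding unlinkability via small experiments

Theorem 4.7 leaves a bounded equivalence problem. Such problems are coNEXP-complete in general for non-determinate processes [8]. Ours is easier, because the search for an explanation involves no choice.

### 5.1. Experiments

An *experiment* over $S$ is a sequence of instructions of the forms
$$w:=a,\qquad w:=f(w_1,\dots,w_n),\qquad \mathsf{in}(s,w),\qquad w:=\mathsf{out}(s,i).$$
Here $a$ is a public name, $f$ is a constructor or a destructor, and each register is assigned once, before it is used. The experiment *succeeds* under $\pi$ if all applications evaluate and all actions are enabled. Lemma 3.1 holds for experiments, with the same proof.

**Lemma 5.1.** *If an experiment $E$ succeeds under $\top$, there is a partition $\pi_E$ such that $E$ succeeds under $\pi$ if and only if $\pi\ge\pi_E$. Given the patterns, one can check success under $\top$ and compute $\pi_E$ in polynomial time.*

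*Proof.* For the empty experiment, take the partition into singletons. Let $\pi$ be the least partition for a prefix. Under any $\pi'\ge\pi$, the values are the images of those under $\pi$.

Names, constructors and inputs impose no further condition. Rejected terms fail under all such $\pi'$, since they fail under $\top$. A destructor or a selected term imposes a matching problem. By Lemma 3.2, it is solved exactly when $\pi'$ merges certain pairs of classes. Merging these pairs gives the next least partition.

We store messages as directed acyclic graphs. Rules return subterms, so each instruction adds polynomially many nodes. The pairs of names in conflict are found by a simultaneous descent that visits each pair of nodes at most once. ∎

We call $E$ *linking* if it succeeds under $\top$ and $\pi_E$ is not ideal. A partition finer than an ideal one is ideal, so the second condition says that $E$ succeeds under no ideal partition.

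**Lemma 5.2.** *There is a linking experiment over $S$ if and only if some trace over $S$ is executable under $\top$ and has no ideal explanation.*

*Proof.* Let $\mathsf{tr}$ be such a trace. For each ideal $\pi$ that executes it, Lemma 3.1 gives a recipe in $V_\top(\mathsf{tr})\setminus V_\pi(\mathsf{tr})$. The trace followed by these recipes, written as instructions, is a linking experiment. Conversely, a linking experiment unfolds into a trace and a list of recipes valid under $\top$. It would succeed under any ideal explanation of that trace. ∎

### 5.2. Complexity

We count the rules, the patterns and the typing, written as trees, in the size of the input. The last step of the next proof adapts the small-attack argument of Rusinowitch and Turuani [22].

**Lemma 5.3.** *If there is a linking experiment over $S$, there is one of size polynomial in $|S|$ and the input.*

*Proof.* We transform a linking experiment in four steps. Values refer to the run under $\top$ unless stated otherwise. Let $P$ be the set of messages $p\sigma_s$, where $p$ is a non-variable subterm of an input or output pattern of a session $s$. Both $|P|$ and the number of input and output instructions are polynomial.

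*Step 1: one register per value.* Call an instruction *repeated* if its value is held by an earlier register. After each repeated instruction, assigning $w$, insert a *check* $\mathsf{eq}(w,w_0)$, where $w_0$ is the first register with that value. Use $w_0$ instead of $w$ from then on. The results of checks are never used, and we do not count checks as repeated.

The new experiment succeeds under $\top$. Whenever it succeeds under some partition, so does the old one. Hence it is linking.

*Step 2: few repetitions.* Consider a repeated instruction other than an output, together with its check. If the least partition is the same before and after these two instructions, delete them. This changes neither the other values nor the later least partitions. The least partitions of prefixes form an increasing chain, so fewer than $|S|$ such pairs remain.

*Step 3: few destructors.* The induction of Lemma 4.3 shows that every subterm of a value is in $P$ or is held by a register at that point. A destructor returns a subterm of an earlier value. So, unless the instruction is repeated or a check, its value is in $P$. There are at most $|P|$ such instructions, since their values are distinct. Altogether, polynomially many destructor instructions remain.

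*Step 4: few constructors.* Call a message *protected* if it is

- an element of $P$,
- the value of a remaining repeated instruction, or
- matched by a non-variable subterm of the rule's arguments in a remaining destructor instruction.

There are polynomially many protected messages. Let $J$ be the set of unprotected values of constructor instructions. Each $u\in J$ is produced by a single instruction, which we replace by $w:=c_u$ for a fresh public name $c_u$.

Define $\gamma(u)=c_u$ for $u\in J$. Elsewhere, let $\gamma$ fix names and commute with constructors. If no non-variable subterm of a constructor term $l$ has its $\sigma$-instance in $J$, then $\gamma(l\sigma)=l(\gamma\circ\sigma)$. By the choice of protected messages, this applies to the remaining constructor instructions, to the rules used, and to the patterns of all sessions.

By induction, the new experiment therefore computes the $\gamma$-image of each old value. Rejected terms still fail: otherwise, substituting $u$ for each $c_u$ and using (E), they would have evaluated before. So the new experiment succeeds under $\top$.

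Now suppose that it succeeds under some $\pi$. Then so does the old one, by induction on the instructions. The old values under $\pi$ are obtained from the new ones by substituting for each $c_u$ the old value, under $\pi$, of its register. Destructors and selected terms then evaluate by (E), and rejected terms fail because they fail under $\top$. Hence the new experiment is linking.

Only polynomially many instructions are not assignments of names. Deleting unused assignments of names completes the proof. ∎

For lower bounds we use the signature $\Sigma_0$, made of pairs, their projections, $\mathsf{eq}$, and a ternary constructor $h$ with no destructor. Tuples are nested pairs. The *components* of a frame are the non-pairs obtained from its messages by projections. By induction on recipes, the known messages are those built from components and public names using pairs and $h$. In particular:

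> **(K)** If a private name $c$ is not a component, every known message $h(u,v,c)$ is a component.

**Theorem 5.4.** *Unlinkability of compliant protocols is coNP-complete. Hardness holds for a single role over $\Sigma_0$.*

*Proof.* By Theorem 4.7 and Lemmas 5.2 and 5.3, a protocol is not unlinkable exactly when it has a linking experiment of polynomial size over at most $4mLD$ sessions. Lemma 5.1 checks such an experiment in polynomial time.

For hardness, take a 3-CNF formula, with public names for the truth values and a public name $c_j$ for each clause. The role has a session name $n$ and works as follows.

1. It outputs the tuple of all $h(c_j,\langle b_1,b_2,b_3\rangle,n)$ such that the values $b_1,b_2,b_3$ for the variables of clause $j$ satisfy that clause.
2. It inputs a message $x_i$ for each variable and $y_j$ for each clause.
3. It outputs the identity name $k$ if $y_j=h(c_j,\langle x_{j_1},x_{j_2},x_{j_3}\rangle,n)$ for all $j$, where $j_1,j_2,j_3$ index the variables of clause $j$.

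The protocol complies with the typing that gives all names and variables one base type. By (K), the last output is possible exactly when the formula is satisfiable. If it is, two sessions of one identity can output equal names, which no ideal partition explains. If it is not, runs do not depend on the partition. ∎

### 5.3. Other equivalences

The result extends beyond unlinkability. Let $\Pi'$ be any protocol with $m$ roles over the same signature. We may read $\mathrm{Ideal}(\Pi')$ as a *single-use specification*. For instance, $\Pi'$ may replace keys or ciphertexts by fresh nonces.

**Corollary 5.5.** *If $\Pi$ is compliant, then $\mathrm{Real}(\Pi)\approx\mathrm{Ideal}(\Pi')$ is decidable. So is $\mathrm{Real}(\Pi)\approx\mathrm{Real}(\Pi')$, provided that $\Pi'$ is unlinkable.*

*Proof.* Let (B) state that $\mathrm{Real}(\Pi)$ and $\mathrm{Real}(\Pi')$ are trace equivalent when restricted to one session per role. This is an equivalence of replication-free processes, each of which chooses one of finitely many partitions and performs $\mathsf{out}(s,i,w)$ on a channel specific to $(s,i)$. Trace equivalence of such processes is decidable for constructor-destructor subterm convergent rules [8]. So (B) is decidable.

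The proof of Lemma 3.3 does not use that all classes run the same protocol. Under (B), we may therefore replace the classes of an ideal run, one at a time, by classes running the other protocol. So (B) implies $\mathrm{Ideal}(\Pi)\approx\mathrm{Ideal}(\Pi')$.

It follows that $\mathrm{Real}(\Pi)\approx\mathrm{Ideal}(\Pi')$ if $\Pi$ is unlinkable and (B) holds. Conversely, this equivalence implies (B), since all partitions are ideal when there is one session per role. It then gives $\mathrm{Real}(\Pi)\approx\mathrm{Ideal}(\Pi')\approx\mathrm{Ideal}(\Pi)$, so $\Pi$ is unlinkable.

Both conditions are decidable, which proves the first claim. The second follows because $\mathrm{Real}(\Pi')\approx\mathrm{Ideal}(\Pi')$ when $\Pi'$ is unlinkable. ∎

## 6. Limits of the result

We now work over $\Sigma_0$. A *token* is a message $h(r,u,k^C)$, where $r$ is a session name called its *salt*.

**Lemma 6.1.** *Suppose that each component of a frame is a public name, a session name or a token, and that no two occurrences of tokens as components have the same salt. Replacing these tokens by distinct new private names gives a statically equivalent frame.*

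*Proof.* Let $\lambda$ map the new names back to their tokens. Messages known from the new frame contain no identity name, and $\lambda$ is injective on such messages. Indeed, two new names have images with different salts. A new name and a message $h(a,b,c)$ have different images, since $\lambda(c)$ is not an identity name. The other cases are immediate or follow by induction. Moreover, $\lambda(u)$ is a pair only if $u$ is one. So every destructor succeeds in one frame exactly when it succeeds in the other. ∎

**Example 6.2.** The cutoff must grow with the protocol. Let $A=\mathsf{in}(x).\mathsf{out}(\langle n,h(n,x,k)\rangle)$. Let $B$ input $z_0,\dots,z_q,y_1,\dots,y_q$, and output $\mathit{ok}$ if $y_j=h(z_j,z_{j-1},k)$ for all $j$.

By (K), this output requires a chain of $q$ sessions of $A$ with the identity of $B$. These sessions are distinct, because each reveals its name only after its input. So for $q\ge2$ this compliant protocol, of size $O(q)$, is not unlinkable. It is $q$-unlinkable by Lemma 6.1.

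**Theorem 6.3.** *The following problems are undecidable over $\Sigma_0$:*

1. *whether an identity name can become known, for a compliant protocol;*
2. *unlinkability of compliant protocols, if roles may use one private name shared by all identities;*
3. *unlinkability of compliant protocols, if the index $i$ is removed from output actions;*
4. *unlinkability of protocols that need not be compliant.*

*Proof.* We reduce from Post's correspondence problem [21], with pairs $(\alpha_i,\beta_i)$ of non-empty words. For a sequence $I$ of indices, $\alpha_I$ and $\beta_I$ denote the corresponding concatenations.

Each protocol below has a *goal role* that ends by outputting the identity name $k$. If this output is reachable under $\top$, it can be performed by two sessions of one identity, and no ideal partition explains the equality of their outputs.

(1) We encode existential rules, as in [16]. For all letters $a$, indices $i$ and $b\in\{0,1\}$, take
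$$
\begin{array}{rcl}
&\to&\exists e.\ W(e),\,P_0(e,e)\\
W(x)&\to&\exists y.\ W(y),\,C_a(x,y)\\
P_b(x,y),\,C_{\alpha_i}(x,x'),\,C_{\beta_i}(y,y')&\to&P_1(x',y'),
\end{array}
$$
where $C_\alpha$ abbreviates a chain of atoms spelling $\alpha$. Applied with fresh witnesses, these rules build trees in which each element spells a word from its root. A fact $P_1(x,y)$ is derivable only if $x$ and $y$ spell $\alpha_I$ and $\beta_I$ for some non-empty $I$. Conversely, a branch spelling a solution gives a fact $P_1(x,x)$. So such a fact is derivable exactly when the instance has a solution.

Each rule becomes a role. The role inputs the variables of the body. For each body atom $F(\vec x)$ it also inputs $r$ and $z$, and it tests that $z=h(r,\langle F,\vec x\rangle,k)$. If all tests pass, it outputs session names for the witnesses and, for each head atom, a new salt and the corresponding token. The goal role tests a token for $P_1(x,x)$.

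Two token patterns unify only if they have the same $F$, so a single base type gives compliance. Until the goal role outputs, no identity name is a component. By (K), every accepted token was then output earlier, so only derivable facts get tokens. Conversely, the sessions of one identity can carry out any derivation. Hence an identity name can become known exactly when there is a solution.

(2) Use the shared name instead of $k$ in all tokens, and let the goal role still output $k$. If there is a solution, the protocol is not unlinkable. Otherwise the goal role never outputs, and runs do not depend on the partition.

(3) Start again from (1), and give the output of each rule a second alternative. It sends the same tuple with each token replaced by $h(r,c,k)$, where $r$ is the same salt and $c$ is a public name. These decoys are never accepted, and they preserve compliance.

If there is a solution, the protocol is not unlinkable. Otherwise the goal role never outputs. The outputs of the other roles are always enabled, and the two alternatives differ only inside tokens. By Lemma 6.1 and induction on the trace, neither executability nor the set of valid recipes depends on the partition.

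(4) We check the odd and even steps of a computation separately, a classical device [18]. Encode words as nested pairs ending in a public name $\epsilon$, and let $\alpha(x)$ be the term that extends the word encoded by $x$ with $\alpha$. Write $T(r,x,y,z)=h(r,\langle x,y,z\rangle,k)$. For each $i$, take the roles
$$
\begin{array}{l}
B_i=\mathsf{out}\big(\langle n,\,T(n,\alpha_i(\epsilon),\beta_i(\epsilon),\epsilon)\rangle\big),\\[2pt]
O_i=\mathsf{in}(r).\mathsf{in}(x).\mathsf{in}(y).\mathsf{in}(z).\,\mathsf{out}\big(\langle n,\,T(n,\alpha_i(x),\beta_i(y),T(r,x,y,z))\rangle\big).
\end{array}
$$
The goal role inputs $r,x,z,t$ and tests that $t=T(r,x,x,z)$.

Suppose that $i_1\dots i_J$ is a solution, and let $x_j,y_j$ encode the two words after $j$ steps. Put $c_0=\epsilon$. A session of $B_{i_1}$ outputs $n_1$ and $c_1=T(n_1,x_1,y_1,c_0)$. For $j\ge2$, a session of $O_{i_j}$ on inputs $n_{j-1},x_{j-1},y_{j-1},c_{j-2}$ outputs $n_j$ and $c_j=T(n_j,x_j,y_j,c_{j-1})$. The goal role accepts $n_J,x_J,c_{J-1},c_J$, so the protocol is not unlinkable.

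Conversely, consider a run in which the goal role has not yet output. We claim that if $T(r,x,y,z)$ and $z$ are both known, then $x,y$ encode $\alpha_I,\beta_I$ for some non-empty $I$. By (K), the first message was output by a session of some $B_i$ or $O_i$. The first case is immediate. In the second, $z=T(r',x',y',z')$, where $z'$ was an input and is therefore known. The claim follows by induction on size.

So if there is no solution, the goal role never outputs. The other roles perform no test, and Lemma 6.1 shows that all partitions give statically equivalent frames. ∎

Part (1) does not contradict Theorem 5.4. In that protocol, two sessions of the same role can accept the same token. It is therefore linkable whether or not the instance has a solution.

## 7. Related work

### 7.1. Bounded numbers of sessions

For a fixed partition, our systems are essentially the simple processes of [3]. That work and its successors [4, 7] remove redundant interleavings of a given set of sessions, whereas Theorem 4.7 removes redundant sessions. The two are complementary: for our class, the cutoff turns a decision procedure for bounded processes, such as that of [8], into one for the unbounded problem.

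### 7.2. Decidable classes

Type compliance was introduced for equivalence in [11], to bound the size of messages. Together with an acyclic dependency graph, it gives decidability and session bounds for simple protocols without else branches [12, 14, 15]. These results cover shared keys, which we do not. They require determinacy and acyclicity, which we do not. We also use types differently: we do not assume that attacks are well typed, and only bound the number of conflicts in one comparison. The number of agents is bounded in [13], again for determinate processes, but the number of sessions is not.

The idea that a strong property can be easier to decide than secrecy, because its first violation occurs early, goes back to Lowe [20] and to Fröschle's work on leakiness [17]. Both concern reachability properties and restrict the structure of the protocol in order to limit dependencies between sessions. Here, unlinkability itself provides that limit.

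### 7.3. Unlinkability

Our definition follows Arapinis et al. [1], with trace equivalence as in Hirschi, Baelde and Delaune [19]. The latter paper is the closest earlier work. Extending an approach of Brusò et al. [6] for single-step protocols, it proves that two conditions, frame opacity and well-authentication, imply unlinkability. It allows more general primitives than we do, but it gives no decision procedure. Recent extensions of diff-equivalence [2, 9] also give sound but incomplete methods.

In [19], all sessions of a role share their channels. Giving each session its own channel can only help the attacker. Our procedure is thus sound for the shared-channel definition, but we do not claim that it is complete for it. Horne and Mauw [23] argue for session channels and use bisimilarity, which is finer than trace equivalence. Readers that search a database of identities, and protocols with state, lead to a different definition [5], which we do not treat.

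## 8. Conclusion

We have shown that unlinkability is coNP-complete, for unboundedly many sessions and identities, in a class of protocols where secrecy is undecidable. A polynomial number of sessions of one identity is enough to find an attack. Trace equivalence with any single-use specification is decidable as well, and none of the three hypotheses on the class can simply be dropped.

Several questions remain. Our proof uses the freeness of constructors, so exclusive-or and Diffie–Hellman exponentiation need new ideas. Shared keys and decoys lead to undecidability in general, but they may be tractable if acyclicity is required only of the part of the protocol that uses them. Finally, we have not implemented the procedure, and the bound $4mLD$ is generous. Counting only those conflicts that can occur in a given protocol should give much smaller cutoffs.
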